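# A short proof of the Dey–Li–Wang bound for persistent path homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Li and Wang showed that the 1-dimensional persistent path homology of a digraph can be computed in time $O(rm^{\omega-1}+m\alpha(n))$, where $r$ is at most $m$ times the arboricity. The difficult step is to find $O(r)$ boundaries that generate the boundary space at every stage of the filtration. We replace their case analysis and charging argument by one observation. Cut each boundary into two halves at a vertex of largest degree, and regard it as a link between its halves. There are few possible halves, and a spanning forest of the links suffices.

## 1. The theorem and earlier work

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ edges. Loops and repeated edges are excluded, but antiparallel edges are allowed. Isolated vertices do not affect $H_1$, so we assume there are none.

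Let $d(v)$ be the degree of $v$ in the underlying undirected multigraph. Let $a$ be the arboricity of this multigraph, that is, the least number of forests partitioning its edges. (Merging antiparallel edges changes $a$ by a factor of at most 2.) Put

$$
P=\sum_{v\in V} d_{\rm in}(v)\,d_{\rm out}(v),\qquad
D=\sum_{(u,v)\in E}\min\{d(u),d(v)\},\qquad
\rho=\min\{P,D\}.
$$

Thus $P$ counts the directed walks with two edges. The parameter of Dey, Li and Wang is

$$
r=\min\Big\{am,\ \sum_{(u,v)\in E}\big(d_{\rm in}(u)+d_{\rm out}(v)\big)\Big\}=\min\{am,\,2P\}.
$$

As in [5, §4.2], the edges $e_1,\dots,e_m$ are given in nondecreasing order of weight, and $G_t=(V,\{e_1,\dots,e_t\})$. Coefficients lie in an arbitrary field $\mathbb F$, whose operations have unit cost. We write $\alpha$ for the inverse Ackermann function. As usual in fast elimination, $\omega>2$ is any constant such that $s\times s$ matrices can be multiplied in time $O(s^\omega)$. One may take $\omega<2.373$.

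**Theorem.** *The 1-dimensional persistent path homology of $G$, and hence $H_1(G)$, can be computed deterministically in time*

$$O(\rho\, m^{\omega-1}+m\alpha(n)).$$

*Moreover $\rho\le 2r$, so this time is $O(rm^{\omega-1}+m\alpha(n))$. For planar $G$ it is $O(n^\omega)$.*

**Earlier work.** Path homology is due to Grigor'yan, Lin, Muranov and Yau [6]. Chowdhury and Mémoli [4] introduced its persistent version, with an algorithm taking time $O(n^9)$ in dimension 1. The bound in terms of $r$ is the main theorem of Dey, Li and Wang [5, Theorem 1.1]. Recent work [1] still treats their algorithm as the state of the art in dimension 1, and I know of no other proof of their bound.

Their proof selects generators as each edge is inserted. It treats separately bigons, three positions of the new edge in a triangle, and two positions in a quadrangle, and it applies two pruning rules to quadrangles [5, §4.2.1]. To count the survivors, it refines the output of the Chiba–Nishizeki quadrangle-listing algorithm into three types of lists [5, Theorem 3.2]. It then constructs, inductively and in three cases, an injection from the surviving quadrangles into the entries of these lists [5, Theorem 4.1].

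**What is new.** The contribution is the simpler proof, specifically Lemma 2. It reduces any ordered list of circuits of length at most four by a single spanning-forest computation, regardless of their shapes and edge directions. Its correctness is a telescoping sum, and its size bound is the fact that a forest has no more edges than vertices. The listing algorithm, the list types and the injection are no longer needed. Replacing $am$ by $D$ is a by-product.

The other ingredients are known:

- Lemma 1 is a filtered form of the description of boundaries by bigons, triangles and squares [7, Proposition 2.9]. Comparing each path with one earlier path also occurs in [5].
- Starting at a vertex of largest degree, and the inequality $D\le 2am$, come from Chiba and Nishizeki [3]; see also [2].
- Lemma 3 is standard fast column reduction. We follow the recursion in Morozov and Skraba [9].

We prove all of these as well. No result of [5] is used.

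## 2. Definitions

For a digraph, let $\mathcal A_k$ be the vector space with a basis element $e_{v_0\dots v_k}$ for each directed walk $v_0\to\dots\to v_k$. The boundary is given by

$$
\partial e_{uv}=e_v-e_u,\qquad \partial e_{uvw}=e_{uv}+e_{vw}-e_{uw}.
$$

Here $e_{uu}=0$. If $u\ne w$ and $(u,w)$ is not an edge, then $e_{uw}$ is an independent formal symbol outside $\mathcal A_1$. Set

$$
\Omega_2=\{x\in\mathcal A_2:\partial x\in\mathcal A_1\},\qquad
Z=\ker(\partial|_{\mathcal A_1}),\qquad B=\partial\Omega_2,\qquad H_1=Z/B .
$$

Write $Z_t$ and $B_t$ for these spaces in $G_t$, viewed inside $\mathcal A_1(G)=\mathbb F^m$. The task is to decompose

$$Z_0/B_0\to Z_1/B_1\to\dots\to Z_m/B_m$$

into intervals. The persistence diagram for the weights is then obtained by replacing each finite endpoint $i$ by the weight of $e_i$ and omitting empty intervals.

For a walk $h$ in the underlying multigraph, its *vector* $[h]\in\mathbb F^m$ is the sum of its edges, with sign $+$ for a forward traversal and $-$ for a backward one. A *circuit* is a simple closed walk with no repeated edge, and we identify it with its vector. It is *short* if it has 2, 3 or 4 edges.

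## 3. At most $P$ generators

A *route* is a directed walk with 0, 1 or 2 edges. Its *time* is the least $t$ such that it lies in $G_t$. For each ordered pair $(u,w)$ joined by a route, fix a route $p_{uw}$ of least time. For every other route $q$ from $u$ to $w$, put

$$c_q=[q]-[p_{uw}],$$

and give $c_q$ the time of $q$.

**Lemma 1.** *The $c_q$ are at most $P$ short circuits. For every $t$, those of time at most $t$ span $B_t$.*

*Proof.* Each pair $(u,w)$ has at most one route with fewer than two edges. So it contributes no more vectors than it has two-edge routes, and the total is at most $P$. If $u\ne w$, two distinct routes from $u$ to $w$ meet only at their ends and form a circuit of length 3 or 4. If $u=w$, then $p_{uu}$ has no edges and $q$ is a circuit of length 2.

Now work in $G_t$. For fixed $u,w$,

$$
\partial\sum_v\lambda_v e_{uvw}=\sum_v\lambda_v\,[u\to v\to w]-\Big(\sum_v\lambda_v\Big)e_{uw}.
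$$

Only the last term can lie outside $\mathcal A_1$, and such terms for different pairs cannot cancel. Hence $\Omega_2$ is the direct sum of its parts with fixed ends $(u,w)$.

If $u=w$ or $(u,w)$ is an edge of $G_t$, then the $\lambda_v$ are unrestricted, and $e_{uw}$ is the vector of the unique route with fewer than two edges. Otherwise there is no such route, and the condition for membership in $\Omega_2$ is $\sum_v\lambda_v=0$. In both cases the boundaries obtained are exactly

$$\sum_q\mu_q[q]\quad\text{with}\quad\sum_q\mu_q=0,$$

where $q$ ranges over the routes from $u$ to $w$ in $G_t$. If there is any such route, then $p_{uw}$ is one of them, so the differences $[q]-[p_{uw}]$ span this space. ∎

There are $n+m+P$ routes, and $P\le m^2$. By listing and sorting them, we obtain the $c_q$ in order of time using $O((m+P)\log m)$ operations.

## 4. At most $D$ generators

**Lemma 2.** *From any list of $N$ short circuits one can select at most $D$, so that each discarded circuit is a linear combination of earlier selected ones. This takes time $O(m+N\log N)$. Moreover, $D\le 2am$.*

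*Proof.* Order the vertices by degree, breaking ties by label. Traverse each circuit $c$ from its largest vertex $x$, cut it into two arcs of one or two edges each, and reverse the second arc. This gives

$$c=[h]-[h'],$$

where the *halves* $h$ and $h'$ are walks starting at $x$.

Let $\Gamma$ be the multigraph whose nodes are the distinct halves that occur, with a link $hh'$ for each circuit. Scan the links in list order, and select a link exactly when its ends are not yet connected by selected links. This is Kruskal's algorithm [8]. Sorting the halves to identify equal ones and then using union–find takes the stated time.

If $c=[h]-[h']$ is discarded, there is a path $h=h_0,h_1,\dots,h_\ell=h'$ of earlier selected links. Then

$$c=\sum_{i=1}^{\ell}\big([h_{i-1}]-[h_i]\big)$$

is a signed sum of earlier selected circuits.

The selected links form a forest, so it suffices to show that $\Gamma$ has at most $D$ nodes. A half first traverses an edge from its larger end $x$ to its smaller end $y$. It then stops, or follows one of the other $d(y)-1$ edges at $y$. Thus each edge begins at most $d(y)=\min\{d(x),d(y)\}$ halves, and there are at most $D$ halves in all.

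Finally, partition the edges into $a$ forests, root every tree, and assign each edge to its child end. Each vertex receives at most $a$ edges, so $D\le a\sum_v d(v)=2am$. ∎

**Example.** Take edges from each of $u_1,\dots,u_p$ to both $x$ and $y$, and from both $x$ and $y$ to each of $w_1,\dots,w_p$, where $p\ge2$. Lemma 1 gives $p^2$ squares. If $x$ is the largest vertex, their halves are the walks $x\leftarrow u_i\to y$ and $x\to w_j\leftarrow y$. So $\Gamma=K_{p,p}$, and exactly $2p-1$ squares are selected, whatever the order of the edges.

Apply Lemma 2 to the $c_q$ in order of time. We obtain circuits $c_1,\dots,c_k$ with times $t_1\le\dots\le t_k$ such that

$$
k\le\rho\le 2r\qquad\text{and}\qquad B_t=\operatorname{span}\{c_j:t_j\le t\}\quad\text{for every }t. \tag{1}
$$

What remains is the ordinary persistence algorithm.

## 5. Column reduction

For a nonzero vector $b$, let $\operatorname{low}(b)$ be the index of its last nonzero coordinate. To *reduce* a matrix is to add multiples of columns to later columns until the nonzero columns have distinct lows. This preserves the span of every initial segment of columns.

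**Lemma 3.** *An $m\times k$ matrix can be reduced in time $O(km^{\omega-1})$.*

*Proof.* There is nothing to do for $k\le1$. Otherwise, pad once with zeros so that $m$ and $k$ are powers of two. Split the matrix as $[X\mid Y]$, where $Y$ consists of the last $k/2$ columns if $k\le m$, and of the last $m$ columns if $k>m$.

Reduce $X$ recursively. Let $R$ be the matrix of its nonzero columns, sorted by low, and let $I$ be the set of their lows. The submatrix $R_I$ on the rows $I$ is triangular and invertible. Replace $Y$ by

$$Y-R\,R_I^{-1}Y_I,$$

which vanishes on the rows $I$, and reduce it recursively. Those rows stay zero, so its lows avoid $I$, and the whole matrix is reduced.

Both $R$ and $Y$ have at most $s=\min\{k,m\}$ columns. Inverting a triangular matrix of order at most $s$ costs $O(s^\omega)$, by recursively inverting its two diagonal blocks. The update needs $O(m/s)$ further products of order $s$, so it costs $O(ms^{\omega-1})$. The total cost therefore satisfies

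$$
C(k)\le
\begin{cases}
2C(k/2)+O(mk^{\omega-1}), & k\le m,\\
C(k-m)+C(m)+O(m^\omega), & k>m.
\end{cases}
$$

Since $\omega>2$, the first line gives $C(k)=O(mk^{\omega-1})=O(km^{\omega-1})$ for $k\le m$. The second then gives $C(k)=O((k/m)m^\omega)$ for $k>m$. ∎

## 6. Proof of the theorem

**Algorithm.**

1. List the circuits $c_q$ of Lemma 1 in order of time.
2. Select $c_1,\dots,c_k$ by Lemma 2.
3. Reduce $[c_1\cdots c_k]$ to $[b_1\cdots b_k]$ by Lemma 3.
4. Build a spanning forest $T$ of $G$ by scanning $e_1,\dots,e_m$ and keeping each edge that joins two different components. Call $i$ *positive* if $e_i\notin T$.

Output the interval $[\operatorname{low}(b_j),t_j)$ for each $b_j\neq0$. Output $[i,\infty)$ for each positive $i$ that is not the low of any $b_j$.

**Correctness.** For positive $i$, let $z_i$ be the circuit that $e_i$ closes in $T$. Then $\operatorname{low}(z_i)=i$, so the $z_i$ are independent. Those with $i\le t$ form a basis of $Z_t$. Indeed, subtracting suitable multiples of them from an element of $Z_t$ leaves a cycle supported on a forest, which must be zero. In particular, the low of every nonzero cycle is a positive index.

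For each $b_j\ne0$, with $i=\operatorname{low}(b_j)$, replace $z_i$ by $b_j$ and put $\delta(i)=t_j$. Here $i\le t_j$, because $b_j\in B_{t_j}\subseteq Z_{t_j}$. For the remaining positive $i$, put $\delta(i)=\infty$. This change of basis is triangular, so

$$\{z_i:i\le t\}\ \text{ is still a basis of } Z_t .$$

By (1), and because reduction preserves the spans of initial segments,

$$\{z_i:\delta(i)\le t\}\ \text{ is a basis of } B_t .$$

Hence the classes of the $z_i$ with $i\le t<\delta(i)$ form a basis of $H_1(G_t)$. The inclusion maps send the class of $z_i$ to the class of $z_i$, which is zero from time $\delta(i)$ on. The persistence module is therefore the direct sum of the intervals $[i,\delta(i))$, and these are the output.

The circuits $z_i$ with $\delta(i)=\infty$, each specified by $T$ and $e_i$, give a basis of $H_1(G)$. For an unweighted digraph, any order of the edges may be used.

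**Running time.** Step 4 takes time $O(m\alpha(n))$ with union–find [11]. The number $P$ is found from the degrees in time $O(m)$. If $P=0$, there are no circuits $c_q$, and we skip Steps 1–3.

Otherwise $\rho\ge1$. Since $D\ge m$ and $P\le m^2$, we have $P\le\rho m$. Steps 1 and 2 therefore take time

$$O((m+P)\log m)=O(\rho\, m\log m)=O(\rho\, m^{\omega-1}).$$

Step 3 takes time $O(\rho\,m^{\omega-1})$, because $k\le\rho$. Together with $\rho\le2r$ from (1), this proves both general bounds.

A simple planar graph has at most $3n$ edges and arboricity at most 3 [10]. So for planar $G$ we have $m\le6n$ and $a\le6$. Thus $\rho=O(n)$, and the time is $O(n^\omega)$. ∎
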